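\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}

\begin{document}
\title[Heat kernel derivatives on Damek--Ricci spaces]{A short proof of the optimal heat kernel bounds \\ and asymptotics on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds and asymptotics of Bruno and Santagati for the radial, space and time derivatives of the heat kernel on Damek--Ricci spaces. The kernel is a completely monotone function of the hyperbolic cosine of the distance. In this variable, the chain rule needs no cancellations, and the Cauchy--Schwarz inequality replaces all estimates of Abel integrals. One of the original asymptotic formulas fails near the origin for derivatives of order at least two; we prove a corrected version, valid in the whole range.
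\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the derivatives of the heat kernel $h_t$ of the Laplace--Beltrami operator on Damek--Ricci spaces~\cite{DR}. The size of $h_t$ was determined by Davies and Mandouvalos~\cite{DM} on real hyperbolic spaces, and in general, together with that of its gradient, by Anker, Damek and Yacoub~\cite{ADY}. Time derivatives were studied in~\cite{FP}. Bruno and Santagati~\cite{BS} then obtained optimal bounds for derivatives of every order, which settle in rank one a conjecture of Anker and Ji~\cite{AJ}, as well as asymptotics for the radial and time derivatives.

Our purpose is to give a much shorter proof of their main theorem. It uses only the classical identities~\eqref{coshd}--\eqref{hodd} below and Bernstein's theorem on completely monotone functions. No estimate from~\cite{BS} or~\cite{ADY} is needed, not even for $h_t$ itself.

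\subsection{Damek--Ricci spaces. Notation}
Let $N=\R^\mu\times\R^\nu$ be an H-type group with centre $\R^\nu$; thus $\mu$ is even and $\nu\geq1$. We allow $\mu=0$, which gives the real hyperbolic spaces. The associated Damek--Ricci space is $S=N\times\R^+$ with the product
\[
(x,z,a)\cdot(x',z',a')=\big(x+\sqrt a\,x',\ z+az'+\tfrac12\sqrt a\,[x,x'],\ aa'\big)
\]
and identity $e=(0,0,1)$. Put $n=\mu+\nu+1$ and $Q=\frac\mu2+\nu$. Let $\bX_0,\dots,\bX_{n-1}$ be the left-invariant vector fields whose values at $e$ are $\partial_a,\partial_{x_1},\dots,\partial_{x_\mu},\partial_{z_1},\dots,\partial_{z_\nu}$, and give $S$ the Riemannian metric for which they are orthonormal. For $J\in\{0,\dots,n-1\}^k$ we set $\bX_J=\bX_{J_1}\cdots\bX_{J_k}$ and $|J|=k$.

The distance $r=r(\x)$ from $\x=(x,z,a)$ to $e$ is given by~\cite[(2.18)]{ADY}
\begin{equation}\label{coshd}
\cosh r=\frac1{2a}\bigg[\Big(1+a+\frac{|x|^2}{4}\Big)^2+|z|^2\bigg]-1.
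\end{equation}
Radial functions on $S$ will be identified with functions of $r$. The Laplace--Beltrami operator and its radial part are, see~\cite{ADY},
\begin{equation}\label{LB}
\Ls=-\sum_{j=0}^{n-1}\bX_j^2+Q\bX_0,\qquad \mathrm{rad}(\Ls)=-\partial_r^2-b(r)\partial_r,
\end{equation}
where $b(r)=\frac{\mu+\nu}{2}\coth\frac r2+\frac\nu2\tanh\frac r2$.

We let $\N=\{0,1,\dots\}$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, and those denoted by $C$, may depend on $S$ and on the orders of differentiation, but not on $t$ or on the point.

\subsection{The heat kernel. Main result}
Consider the Gaussian and the two operators
\[
g=\e^{-\frac{r^2}{4t}},\qquad D=-\frac1{\sinh r}\,\partial_r,\qquad E=-\frac1{\sinh\frac r2}\,\partial_r,
\]
and let $\mathfrak c_k=2^{-\mu-\frac\nu2-1-k}\pi^{-\frac n2}$. By~\cite[\S5]{ADY}, the convolution kernel of $\e^{-t\Ls}$ is
\begin{equation}\label{heven}
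h_t(r)=\mathfrak c_0\,t^{-\frac12}\e^{-\frac{Q^2}4t}\,D^{\frac\nu2}E^{\frac\mu2}g(r)
\end{equation}
for even $\nu$, and
\begin{equation}\label{hodd}
h_t(r)=\mathfrak c_0\,t^{-\frac12}\e^{-\frac{Q^2}4t}\,\frac1{\sqrt\pi}\int_r^\infty\frac{D^{\frac{\nu+1}2}E^{\frac\mu2}g(s)}{\sqrt{\cosh s-\cosh r}}\,\sinh s\,ds
\end{equation}
for odd $\nu$.

The bounds are expressed through the following weights. Let $A=1+\frac1{\sqrt t}+\frac rt$. If $k$ is even or $r>1$, set $\Psi_k=\tilde\Psi_k=A^k$. If $k$ is odd and $r\leq1$, set
\[
\Psi_k=A^{k-1}\Big(r+\frac rt\Big),\qquad \tilde\Psi_k=A^{k-1}\Big(1+\frac rt\Big).
\]
For the asymptotics we need the quantities
\[
\eps=\frac t{1+r},\qquad \alpha=\frac r{2t\sinh r},\qquad \beta=\frac r{2t\sinh\frac r2},
\]
the function
\[
M_t(r)=\mathfrak c_0\,t^{-\frac12}\e^{-\frac{Q^2}4t-\frac{r^2}{4t}}\,\alpha^{\frac\nu2}\beta^{\frac\mu2},
\]
and the rescaled Hermite polynomials
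\begin{equation}\label{hermite}
H_k(r,t)=\frac{\partial_r^kg}{g}=\Big(-\frac r{2t}\Big)^k\sum_{0\leq j\leq k/2}\frac{k!}{j!\,(k-2j)!}\Big(-\frac t{r^2}\Big)^j.
\end{equation}

\begin{theorem}\label{main}
Let $m,k\in\N$.
\begin{itemize}
\item[(1)] For all $r,t>0$,
\[
|\partial_r^kh_t|\lesssim\Psi_k\,h_t.
\]
\item[(2)] For all $r,t>0$, $J\in\{0,\dots,n-1\}^k$ and $j\in\{0,\dots,n-1\}$,
\[
|\partial_t^m\bX_Jh_t|\lesssim\tilde\Psi_{2m+k}\,h_t,\qquad |\bX_j^kh_t|\lesssim\Psi_k\,h_t.
\]
\item[(3)] Uniformly for $r,t>0$ with $\eps\leq1$,
\begin{equation}\label{uniform}
\partial_r^kh_t(r)=M_t(r)\big[H_k(r,t)+O(\eps\Psi_k)\big].
\end{equation}
In particular, if $\eps\to0$ and either $k\leq1$ or $t=O(r^4)$, then
\begin{equation}\label{leading}
\partial_r^kh_t(r)=\Big(-\frac r{2t}\Big)^kM_t(r)\big[1+O(\sqrt\eps)\big],
\end{equation}
and the error is $O(\eps)$ if $k\leq1$ or $r$ stays away from $0$. Moreover, for fixed $t>0$ and $r\to\infty$,
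\begin{equation}\label{infinity}
\partial_t^m\partial_r^kh_t(r)\sim(-1)^k\mathfrak c_{k+2m}\,t^{-\frac12}\e^{-\frac{Q^2}4t-\frac{r^2}{4t}-\frac Q2r}\Big(\frac rt\Big)^{\frac\mu2+\frac\nu2+k+2m}.
\end{equation}
\end{itemize}
\end{theorem}

Let us compare the statement and its proof with earlier work. All references to~\cite{BS} are to its arXiv version.

\begin{itemize}
\item[(i)] Parts (1) and (2) and formula~\eqref{infinity} are exactly as in~\cite[Theorem 1.1]{BS}. The remaining formula of that theorem is~\eqref{leading}. It is written there in terms of a function $\Theta_{p,q}$, whose definition amounts to
\[
\Big(\frac{1+r}t\Big)^p\Big(\frac{\frac12+r}t\Big)^q\Theta_{p,q}(r)=\e^{(\frac p2+q)r}\beta^p\alpha^q.
\]
In~\cite{BS} it is asserted for every $k$ under the sole assumption $\eps\to0$. In that generality it is false when $k\geq2$; see Remark~\ref{rem:false}. The condition $t=O(r^4)$ is automatic when $r$ stays away from $0$, and its exponent is the best possible. Formula~\eqref{uniform} is a replacement which holds in the entire range.

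\item[(ii)] In~\cite[\S\S3--4]{BS} the space derivatives are computed by the chain rule in the variable $r$. Since $r$ is singular at $e$, a recursive procedure is needed to exhibit cancellations among the resulting terms, and a further induction deals with $\bX_j^k$. We use the smooth variable $\cosh r$, and then each single term obeys the required bound. For the radial derivatives, the expansion in powers of $D$ is already the starting point of~\cite[\S2]{BS}.

\item[(iii)] For odd $\nu$, the proof in~\cite{BS} differentiates~\eqref{hodd}, bounds the resulting integrals by means of~\cite{ADY}, and finds their asymptotics by a method of Giulini and Mauceri. We observe that these integrals are half-integer moments of a positive measure, and so are controlled by the integer moments.

\item[(iv)] The use of polynomials with non-negative coefficients in Lemma~\ref{lem:integer} goes back to~\cite{DM}; see also~\cite[\S5]{ADY}. On real hyperbolic spaces, Zhang~\cite{Z}, building on Yu and Zhao~\cite{YZ}, proved that $h_t$ is log-convex in $\cosh r$, which is closely related to the monotonicity behind~\eqref{squeeze}. On those spaces, Laplace transforms in $\cosh r$ also occur in probability, in connection with the Hartman--Watson law and with Gruet's formula~\cite{G}, which covers even and odd dimensions at once.
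\end{itemize}

Sections~\ref{sec:radial}, \ref{sec:space} and~\ref{sec:asymp} contain the proofs of parts (1), (2) and (3) of Theorem~\ref{main}, respectively. All three rest on Proposition~\ref{prop:key}.

\section{Radial derivatives}\label{sec:radial}
From now on we write $u=\cosh r$ and $v=\cosh\frac r2$. Then
\[
D=-\partial_u,\qquad E=-\tfrac12\partial_v=2vD,\qquad Eg=\beta g,\qquad \beta=2v\alpha,
\]
and, since $r\coth r\asymp1+r$,
\begin{equation}\label{sizes}
u\alpha\asymp v\beta\asymp\frac1\eps,\qquad r,t>0.
\end{equation}
We first show that $D$ and $E$ act on the derivatives of $g$ almost as multiplication by $\alpha$ and $\beta$.

\begin{lemma}\label{lem:integer}
Let $p,q\in\N$ and $f=D^qE^pg$. For all $r,t>0$ one has $f>0$ and
\[
\beta f\leq Ef\leq(1+C\eps)\beta f,\qquad \alpha f\leq Df\leq(1+C\eps)\alpha f.
\]
\end{lemma}

\begin{proof}
The elementary identity $\int_0^\infty(\cosh\theta+\cosh s)^{-1}ds=\theta/\sinh\theta$, with $\theta=r/2$, gives
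\[
\beta_j:=E^j\beta=\frac{j!}{2^jt}\int_0^\infty\frac{ds}{(v+\cosh s)^{j+1}},\qquad j\in\N.
\]
Hence
\[
0<E\beta_j=\beta_{j+1}\leq\frac{j+1}{2v}\,\beta_j,\qquad\text{and also}\qquad E\Big(\frac1v\Big)=\frac1{2v}\cdot\frac1v.
\]
Let $\mathcal C$ be the set of polynomials in $\frac1v,\beta_0,\beta_1,\dots$ whose coefficients are non-negative and independent of $r$ and $t$. By the Leibniz rule and~\eqref{sizes}, each $P\in\mathcal C$ satisfies
\[
EP\in\mathcal C,\qquad 0\leq EP\leq C_P\frac Pv\leq C_P'\,\eps\beta P.
\]
Since $E(Pg)=(\beta P+EP)g$, the set $\mathcal Cg$ is preserved by $E$ and by $D=\frac1{2v}E$, so it contains $f$. The same formula gives the inequalities for $Ef$, and division by $2v$ gives those for $Df$. Iterating the lower bounds, we get $f\geq\alpha^q\beta^pg>0$.
\end{proof}

The next result transfers this to the heat kernel, whatever the parity of $\nu$.

\begin{proposition}\label{prop:key}
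Let $j\in\N$. For all $r,t>0$,
\begin{equation}\label{key}
\alpha^jh_t\leq D^jh_t\leq(1+C\eps)^j\alpha^jh_t.
\end{equation}
If moreover $\eps\leq1$, then $h_t=M_t\,[1+O(\eps)]$.
\end{proposition}

\begin{proof}
Bernstein's theorem~\cite[Theorem 1.4]{SSV}, after a translation, says that a smooth function $F$ on $(1,\infty)$ with $(-\partial_u)^qF\geq0$ for all $q\in\N$ is the Laplace transform of a positive measure on $[0,\infty)$. By Lemma~\ref{lem:integer}, it applies to $E^{\mu/2}g$ as a function of $u$. Let $\omega_t$ be the corresponding measure, and set
\[
F_q(u)=\int_{[0,\infty)}\lambda^q\e^{-\lambda u}\,d\omega_t(\lambda),\qquad q\in\tfrac12\N,\quad u>1.
\]
These integrals are finite and $DF_q=F_{q+1}$, so that $F_q=D^qE^{\mu/2}g$ for integer $q$. They are all positive, because $F_1$ is. Since
\[
\frac1{\sqrt\pi}\int_u^\infty\frac{\lambda^{\frac{\nu+1}2}\e^{-\lambda w}}{\sqrt{w-u}}\,dw=\lambda^{\frac\nu2}\e^{-\lambda u},\qquad\lambda\geq0,
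\]
the substitution $w=\cosh s$ and Tonelli's theorem show that~\eqref{hodd}, just like~\eqref{heven}, reads
\begin{equation}\label{moment}
h_t=\mathfrak c_0\,t^{-\frac12}\e^{-\frac{Q^2}4t}F_{\nu/2}.
\end{equation}

By the Cauchy--Schwarz inequality, $F_{q+1/2}^2\leq F_qF_{q+1}$. In other words, the ratios $\rho_q=F_{q+1/2}/F_q$ are non-decreasing in $q$. If $q\geq\frac12$ and $\ell=\lceil q\rceil$, Lemma~\ref{lem:integer} therefore yields
\begin{equation}\label{squeeze}
\alpha\leq\frac{F_1}{F_0}=\rho_0\,\rho_{1/2}\leq\rho_q^2\leq\rho_\ell\,\rho_{\ell+1/2}=\frac{F_{\ell+1}}{F_\ell}\leq(1+C\eps)\alpha.
\end{equation}
As $D^jh_t/h_t=F_{\nu/2+j}/F_{\nu/2}$ is a product of $2j$ such ratios $\rho_q$, we obtain~\eqref{key}.

If $\eps\leq1$, then $F_1=\alpha\beta^{\mu/2}g\,[1+O(\eps)]$ by Lemma~\ref{lem:integer}. We move from the index $1$ to the index $\nu/2$ in steps of length $\frac12$, using~\eqref{squeeze} each time. This gives $F_{\nu/2}=\alpha^{\nu/2}\beta^{\mu/2}g\,[1+O(\eps)]$, and the last assertion follows from~\eqref{moment}.
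\end{proof}

To pass from $D$ to other derivatives we use Fa\`a di Bruno's formula. Let $Y_1,\dots,Y_k$ be vector fields on $S\setminus\{e\}$, for instance $\partial_r$ or the $\bX_j$. For $B=\{i_1<\dots<i_p\}$ write $Y_B=Y_{i_1}\cdots Y_{i_p}$. If $f$ is smooth and radial, then $Y_if=(Df)(-Y_iu)$, and hence
\begin{equation}\label{faa}
Y_1\cdots Y_kf=\sum_{\Ps}\big(D^{|\Ps|}f\big)\prod_{B\in\Ps}(-Y_Bu),
\end{equation}
where $\Ps$ runs over the partitions of $\{1,\dots,k\}$ into non-empty blocks. Indeed, each new vector field either falls on $D^{|\Ps|}f$ and creates a block, or joins one of the existing blocks.

Put $\Lambda=1+\frac{1+r}t$. By~\eqref{key} and~\eqref{sizes} we have $0<D^jh_t\lesssim(\Lambda/u)^jh_t$, so that
\begin{equation}\label{master}
|Y_1\cdots Y_kh_t|\lesssim h_t\sum_{\Ps}\prod_{B\in\Ps}\frac{\Lambda\,|Y_Bu|}u.
\end{equation}
The weights are well suited to such products. For even $k$ both equal $A^k$, while $\Psi_k=A^{k-1}\Psi_1$ and $\tilde\Psi_k=A^{k-1}\tilde\Psi_1$ for odd $k$. Since $\max(1,\Psi_1)\leq\tilde\Psi_1\leq A$, it follows that
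\begin{equation}\label{super}
\Psi_i\Psi_j\leq\Psi_{i+j},\qquad\tilde\Psi_i\tilde\Psi_j\leq\tilde\Psi_{i+j},\qquad\tilde\Psi_i\leq\tilde\Psi_{i+1}.
\end{equation}
Furthermore,
\begin{equation}\label{blocks}
\Lambda\leq A^2,\qquad\Lambda\tanh r\leq2\Psi_1,
\end{equation}
the latter because $\Lambda\leq1+\frac2t$ if $r\leq1$ and $\Lambda\leq1+\frac{2r}t$ if $r>1$.

\begin{proof}[Proof of Theorem~\ref{main}~(1)]
Take $Y_1=\dots=Y_k=\partial_r$. Then
\begin{equation}\label{parity}
|Y_Bu|\lesssim\begin{cases}\cosh r&\text{if $|B|$ is even,}\\ \sinh r&\text{if $|B|$ is odd.}\end{cases}
\end{equation}
In either case $\Lambda|Y_Bu|/u\lesssim\Psi_{|B|}$ by~\eqref{blocks}. Thus, by~\eqref{super}, every partition satisfies
\begin{equation}\label{product}
\prod_{B\in\Ps}\frac{\Lambda\,|Y_Bu|}u\lesssim\Psi_k,
\end{equation}
and we conclude by~\eqref{master}.
\end{proof}

\section{Space and time derivatives}\label{sec:space}
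The only property of $\partial_r$ used in the last proof was~\eqref{parity}. Here is its counterpart for left-invariant vector fields.

\begin{lemma}\label{lem:cosh}
For every multi-index $J$ one has $|\bX_Ju|\lesssim\cosh r$. If $k$ is odd, then $|\bX_j^ku|\lesssim\sinh r$ for $j=0,\dots,n-1$.
\end{lemma}

\begin{proof}
Let $V$ be the finite-dimensional space of the functions $a^{-1}P(x,z,a)$, where $P$ is a polynomial of degree at most $4$. It contains $u$, by~\eqref{coshd}. It is invariant under left translations, since these are affine in $(x,z,a)$ and multiply $a$ by a constant. The supremum of $|f|$ on the unit ball of $S$ is a norm on $V$, and $f\mapsto\bX_Jf(e)$ is a linear functional, necessarily bounded. Applying it to $f(\y)=u(\x\,\y)$, we find
\[
|\bX_Ju(\x)|\lesssim\sup_{r(\y)\leq1}u(\x\,\y)\leq\cosh(r(\x)+1)\lesssim\cosh r(\x).
\]

By left invariance of the distance, $r(\y^{-1})=r(\y)$. Hence $s\mapsto u(\exp s\bX_j)$ is even, and $\bX_j^ku(e)=0$ for odd $k$. By the first part, $|\nabla\bX_j^ku|\lesssim\cosh r$. Integration along a minimizing geodesic from $e$ then gives $|\bX_j^ku|\lesssim\int_0^r\cosh s\,ds=\sinh r$.
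\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2)]
If $Y_1=\dots=Y_k=\bX_j$, then~\eqref{parity} holds by Lemma~\ref{lem:cosh}, and the proof of part (1) shows that $|\bX_j^kh_t|\lesssim\Psi_kh_t$.

Now let $Y_i=\bX_{J_i}$. By Lemma~\ref{lem:cosh} and~\eqref{blocks}, the factor $\Lambda|Y_Bu|/u$ is $O(\Psi_1)$ if $|B|=1$, and $O(A^2)$ if $|B|\geq2$. In both cases it is $O(\tilde\Psi_{|B|})$, so~\eqref{master} and~\eqref{super} give
\[
|\bX_Jh_t|\lesssim\tilde\Psi_{|J|}\,h_t.
\]
Finally, by~\eqref{LB}, $\partial_t^m\bX_Jh_t=\bX_J(-\Ls)^mh_t$ is a linear combination of derivatives $\bX_Ih_t$ with $|I|\leq2m+k$, and for these $\tilde\Psi_{|I|}\leq\tilde\Psi_{2m+k}$.
\end{proof}

\begin{remark}
We did not need the bound $|\bX_Jr|\lesssim(\frac{1+r}r)^{|J|-1}$, $|J|\geq1$, of~\cite[Theorem 1.2]{BS}, but it also follows from~\eqref{faa}. For $j\geq1$, induction shows that $D^jr$ is $(u^2-1)^{\frac12-j}$ times a polynomial in $u$ of degree at most $j-1$. Thus $|D^jr|\lesssim u^{-j}(\coth r)^{2j-1}$. By Lemma~\ref{lem:cosh}, a partition with $j$ blocks, $s$ of which are singletons, contributes $O((\coth r)^{2j-1-s})$ to $\bX_Jr$, and $2j-s\leq|J|$.
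\end{remark}

\section{Asymptotics}\label{sec:asymp}
We obtain the asymptotics by writing~\eqref{faa} for $h_t$ and for the Gaussian $g$, and comparing the two sums term by term.

\begin{proof}[Proof of Theorem~\ref{main}~(3)]
Assume $\eps\leq1$. By~\eqref{key} and Lemma~\ref{lem:integer}, both $D^jh_t/h_t$ and $D^jg/g$ equal $\alpha^j[1+O(\eps)]$, so their difference is $O(\eps(\Lambda/u)^j)$. By~\eqref{faa} and~\eqref{product},
\[
\frac{\partial_r^kh_t}{h_t}=\frac{\partial_r^kg}g+O(\eps\Psi_k).
\]
The left-hand side is $O(\Psi_k)$ by part (1), and $h_t=M_t[1+O(\eps)]$ by Proposition~\ref{prop:key}. This proves~\eqref{uniform}.

If $r>1$, then $t\leq2r$ and $A\lesssim r/t$. If $r\leq1$, then $t\leq2$, so $\Psi_1\lesssim r/t$ and $A\lesssim t^{-1/2}+r/t$. Therefore $\Psi_k\lesssim(r/t)^k$ whenever $k\leq1$ or $t\lesssim r^2$, and~\eqref{uniform} and~\eqref{hermite} give
\begin{equation}\label{ratio}
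\frac{\partial_r^kh_t}{(-\frac r{2t})^kM_t}=
\begin{cases}
1+O(\eps)&\text{if }k\leq1,\\[2pt]
1-k(k-1)\frac t{r^2}+O\big(\eps+\frac{t^2}{r^4}\big)&\text{if }t\lesssim r^2.
\end{cases}
\end{equation}
If $r$ stays away from $0$, then $t/r^2\lesssim\eps$. If $r\leq1$ and $t\lesssim r^4$, then $t/r^2\lesssim\sqrt t\asymp\sqrt\eps$. This proves~\eqref{leading}, together with the improved error term.

Lastly, fix $t$ and let $r\to\infty$. The function $b$ in~\eqref{LB} and its derivatives are polynomials in $\coth\frac r2$ and $\tanh\frac r2$, hence bounded for $r\geq1$. By the heat equation and~\eqref{leading},
\begin{align*}
\partial_t^m\partial_r^kh_t=\partial_r^k(\partial_r^2+b\,\partial_r)^mh_t
&=\partial_r^{k+2m}h_t+\sum_{j<k+2m}O(|\partial_r^jh_t|)\\
&\sim\Big(-\frac r{2t}\Big)^{k+2m}M_t.
\end{align*}
Since $\alpha\sim\frac rt\e^{-r}$, $\beta\sim\frac rt\e^{-r/2}$ and $\mathfrak c_{k+2m}=2^{-k-2m}\mathfrak c_0$, this is~\eqref{infinity}.
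\end{proof}

\begin{remark}\label{rem:false}
Let $k\geq2$ and $r=t^\theta$ with $\frac14<\theta<\frac12$. As $t\to0$ we have $\eps\sim t$, and by~\eqref{ratio} the relative error in~\eqref{leading} is asymptotic to $-k(k-1)t^{1-2\theta}$, which is not $O(\sqrt\eps)$. So the exponent in the condition $t=O(r^4)$ cannot be lowered.

Closer to the origin, even the leading term of~\eqref{leading} is incorrect. This can be checked directly on the three-dimensional hyperbolic space ($\mu=0$, $\nu=2$), where
\[
h_t(r)=M_t(r)=(4\pi t)^{-\frac32}\,\frac r{\sinh r}\,\e^{-t-\frac{r^2}{4t}}.
\]
Here $\partial_r^2h_t(0)=-(\frac1{2t}+\frac13)h_t(0)<0$. Thus, for $k=2$ and every $t>0$, the left-hand side of~\eqref{ratio} tends to $-\infty$ as $r\to0$. The discrepancy with~\cite[\S5]{BS} arises where the lower powers of $D$ are absorbed into the term $(\sinh r)^kD^kh_t$, which vanishes at the origin.
\end{remark}

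\end{document}
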